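\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\wt}{\widetilde}

\title[Equations of Moore--Tachikawa varieties]{Regular functions on Moore--Tachikawa varieties:\\ defining equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected almost simple complex algebraic group. We give a presentation of the coordinate ring of the genus zero Moore--Tachikawa variety of $G$ with any number of punctures. We prove that its ideal is generated by straightening relations whose leading terms have degree at most two in the multifundamental tensors. We write these relations down for $G=\mathrm{SL}(N)$, and obtain a complete set of relations for the Higgs branch of the theory $T_N$.
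\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine the equations of the Moore--Tachikawa varieties $\mathcal W_b$ attached to a simply connected almost simple group $G$ and to a sphere with $b$ punctures. These affine Hamiltonian $G^b$-varieties were predicted in \cite{MT} and constructed, as schemes, in \cite{GK} and \cite{BFN2}. Background can be found in \cite{Ar} and \cite{CM}. For $b=2$ one gets $T^*G$. For $G=\mathrm{SL}(N)$ and $b=3$ one gets the Higgs branch of the theory $T_N$.

The ring $\C[\mathcal W_b]$ is expected to be generated by the $b$ moment maps and by one tensor $Q_i\in V_{\omega_i}^{\otimes b}$ for each fundamental weight. For $\mathrm{SL}(N)$, several families of relations among them were found in \cite{GNT,MTYY,HTY} and were studied through Coulomb branches in \cite{DG}. The problem of finding all the relations is raised in \cite{BPRR}. To our knowledge, for $b\geqslant3$ it has been solved only in a few cases where $\mathcal W_b$ is a familiar variety, such as the minimal nilpotent orbit closures of types $\mathsf D_4$ and $\mathsf E_6$.

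We solve this problem for every $G$ and every $b$ (Theorem~\ref{teo:main}). The ideal is generated by four families of relations. Their leading terms are explicit and have degree at most two in the $Q_i$, and their remaining terms are lower in the dominance order. For general $G$ the lower terms are obtained by solving finitely many linear systems. For $\mathrm{SL}(N)$ we give them by an explicit recursion (Theorem~\ref{teo:typeA}). We do not claim that our list of relations is minimal.

The method has an analogue in the study of wonderful varieties and spherical nilpotent orbits by Chiriv\`i, Maffei, Bravi and Gandini \cite{ChM,BGM,BG}. There a ring of functions is filtered by a dominance order, so that the leading term of a product is a Cartan product, and the surjectivity of the multiplication of sections is reduced to pairs of fundamental divisors. We filter $\C[\mathcal W_b]$ in the same way, with the Grothendieck resolution in the role of the closed orbit. We then carry out a reduction to pairs for the \emph{kernel} of the multiplication (Theorem~\ref{teo:kernel}).

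In Section~\ref{s:1} we define leading terms and construct the tensors $Q_i$. In Section~\ref{s:2} we study the kernel of the multiplication. In Section~\ref{s:3} we deduce the presentation and work out the case of $\mathrm{SL}(N)$.

\subsection*{Notation}
Fix $T\subset B\subset G$, with Weyl group $W$ and set of dominant weights $\mathcal X^+$, and let $\leqslant$ be the dominance order. For $\lambda\in\mathcal X^+$, let $V_\lambda$ be the simple module with highest weight vector $v_\lambda$, let $W_\lambda$ be the stabilizer of $\lambda$, and put $|\lambda|=\langle\lambda,2\rho^\vee\rangle$. We identify $\g$ with $\g^*$ and set
\[R=\C[\g],\qquad S=\C[\mathfrak t],\qquad S^\lambda=S^{W_\lambda},\]
with linear forms in degree $2$. A \emph{covariant} is a $G$-equivariant polynomial map from $\g$ to a $G$-module. The \emph{components} of a vector-valued function are its compositions with linear forms.

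\section{Leading terms}\label{s:1}

\subsection{The coordinate ring}
Let $e$ be a sum of nonzero root vectors, one for each simple root, and let $\mathcal S\subset e+\mathfrak b^-$ be the Kostant slice, so that $\C[\mathcal S]=R^G=S^W$. Following \cite{GK} (see also \cite[Section~5]{BFN2} and \cite{CM}), the ring $A_b=\C[\mathcal W_b]$ consists of the regular functions $f$ on $G^b\times\mathcal S$ such that
\[f(g_1z_1,\ldots,g_bz_b,s)=f(g_1,\ldots,g_b,s)\]
whenever $z_1,\ldots,z_b$ centralize $s$ and $z_1\cdots z_b=1$. The group $G^b$ acts by left translations, and the moment maps are $x_a=\Ad(g_a)s$.

Put $M=\C[G\times\mathcal S]$, and let $\xi$ be the derivation
\[\xi f(g,s)=\tfrac{d}{dt}f(g\exp(ts),s)\big|_{t=0}.\]
By \cite{Ko}, for $h\in\mathfrak t$ we can write $e+h=\Ad(u(h))s(h)$, where $u\colon\mathfrak t\to U^-$ is a morphism and $s\colon\mathfrak t\to\mathcal S$ is the quotient by $W$. The substitution $f\mapsto f(gu(h),s(h))$ identifies $\wt M=M\otimes_{S^W}S$ with $\C[G\times\mathfrak t]$. In these coordinates the moment map is $x=\Ad(g)(e+h)$, and $\xi$ acts on a matrix coefficient $\langle\phi,gv\rangle$ by replacing $v$ with $(e+h)v$. The group $W$ acts on $\wt M$ through the factor $S$, commuting with $\xi$.

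We give $\langle\phi,gv\rangle$ the degree $\langle\mu,2\rho^\vee\rangle$ when $v$ has weight $\mu$. This defines compatible gradings on $M$ and $\wt M$, for which $x$ and $\xi$ have degree $2$.

For regular $h$, the element $e+h$ is conjugate to $h$ by an element of $U$ which depends regularly on $h$. Hence, after inverting the roots, $\wt M$ is a direct sum of eigenspaces of $\xi$. The eigenvalues are the weights $\mu\in\mathfrak t^*\subset S$, and the eigenspaces are the weight spaces for the centralizer of $e+h$. The centralizers form a smooth group scheme over $\mathcal S$, so invariance can be checked on the semisimple locus. Therefore
\[A_b=\{f\in M\otimes_{S^W}\cdots\otimes_{S^W}M\ :\ \xi_1f=\cdots=\xi_bf\}.\]
Every $f\in A_b$ is thus a finite sum $\sum f_\mu$, where $\xi_af_\mu=\mu f_\mu$ for all $a$ and $f_\mu$ has poles only along the root hyperplanes. We have $w(f_\mu)=f_{w\mu}$, so the set $\supp f=\{\mu:f_\mu\neq0\}$ is $W$-stable. The moment maps have support $\{0\}$.

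\subsection{Line bundles on the Grothendieck resolution}
For $\lambda\in\mathcal X^+$, let $\wt E_\lambda\subset\wt M$ be the kernel of $\xi-\lambda$, and let $E_\lambda$ be its subspace of $W_\lambda$-invariants. Both are $R$-modules via $x$. Since $\xi-\lambda$ is defined over $S^\lambda$, and $S$ is free over $S^\lambda$, we have
\begin{equation}\label{eq:descent}
\wt E_\lambda=E_\lambda\otimes_{S^\lambda}S.
\end{equation}
The function $q_\lambda(g,h)=gv_\lambda$ has its components in $\wt E_\lambda$, in degree $|\lambda|$.

\begin{proposition}\label{prop:E}
The module $E_\lambda$ is flat over $S^\lambda$, and it is generated over $R$ by the components of $q_\lambda$. The kernel of the resulting map $V_\lambda^*\otimes R\to E_\lambda$ is the $R$-submodule generated by the isotypic components of type $V_\kappa^*$ with $\kappa<\lambda$.
\end{proposition}

\begin{proof}
Let $\mathcal L_\lambda$ be the line bundle on $G/B$ with space of sections $V_\lambda^*$, and pull it back to $\wt\g=G\times_B\mathfrak b$. A section on $\wt\g$ is a function $F$ on $G\times\mathfrak b$ with $F(gz,\Ad(z^{-1})y)=\lambda(z)F(g,y)$ for $z\in B$. The map $F\mapsto F(g,e+h)$ identifies $\Gamma(\wt\g,\mathcal L_\lambda)$ with $\wt E_\lambda$. Indeed, an element of $\wt E_\lambda$ defines such an $F$ for regular semisimple $y$, and $F$ becomes regular when pulled back along
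\[G\times B\times\mathfrak t\to G\times\mathfrak b,\qquad(g,z,h)\mapsto(gz,\Ad(z^{-1})(e+h)).\]
Since $e+h$ is always regular, its $B$-orbit is dense in $h+\mathfrak u$. So the image of this map meets every root hypersurface densely, and $F$ has no poles.

By Broer's theorem \cite[Section~2]{Br}, on $G\times_B\mathfrak u$ the bundle $\mathcal L_\lambda$ has no higher cohomology, and its sections are generated over $R$ by $V_\lambda^*$. Filter $\C[\mathfrak b]$ by the powers of the ideal of $\mathfrak u$. It follows that $\mathcal L_\lambda$ has no higher cohomology on $\wt\g$, that $\wt E_\lambda$ is free over $S$, and that it is generated over $R\otimes S$ by the components of $q_\lambda$. By \eqref{eq:descent}, $E_\lambda$ is flat over $S^\lambda$. It contains the components of $q_\lambda$, since they have lowest degree.

The Koszul resolution of $\wt\g$ in $\g\times G/B$ gives \cite[Theorem~5.1.2]{We}
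\[\Tor_i^R(\wt E_\lambda,\C)=\bigoplus_jH^{j-i}(G/B,\Omega^j\otimes\mathcal L_\lambda).\]
The bundle $\Omega^j\otimes\mathcal L_\lambda$ is filtered by line bundles of weight $\lambda-\beta$, where $\beta$ is a sum of $j$ distinct positive roots. By Bott's theorem, such a line bundle contributes $V_\kappa^*$, in degree $\ell(w)$, when $\lambda+\rho-\beta=w(\kappa+\rho)$. Since $\rho-\beta$ is a weight of $V_\rho$, this gives
\[\kappa=w^{-1}\lambda+w^{-1}(\rho-\beta)-\rho\leqslant\lambda.\]
Equality forces $w\in W_\lambda$ and $\rho-\beta=w\rho$. This determines the $j$ roots and gives $j=\ell(w)$, hence $i=0$. Thus $V_\lambda^*$ occurs at most $|W_\lambda|$ times in $\Tor_0$, and only types with $\kappa<\lambda$ occur in $\Tor_1$.

By Broer's theorem $\Tor_0$ is isotypic of type $V_\lambda^*$, and by \eqref{eq:descent} the module $\wt E_\lambda$ is a sum of $|W_\lambda|$ copies of $E_\lambda$. Hence $\Tor^R_0(E_\lambda,\C)=V_\lambda^*$. So $V_\lambda^*\otimes R\to E_\lambda$ is onto, and its kernel is generated by types with $\kappa<\lambda$. Conversely, no such type occurs in $E_\lambda$, because $\lambda$ is not a weight of $V_\kappa$.
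\end{proof}

\subsection{Poles}
Put
\[N_\lambda=E_\lambda\otimes_{S^\lambda}\cdots\otimes_{S^\lambda}E_\lambda\quad(b\text{ factors}),\qquad\delta_\lambda=\prod_{\alpha>0}\alpha^{\langle\lambda,\alpha^\vee\rangle}\in S^\lambda.\]
By flatness, $N_\lambda$ is the space of $W_\lambda$-invariant functions in $\C[G^b\times\mathfrak t]$ which are killed by all the $\xi_a-\lambda$. The degree of $\delta_\lambda$ is $2|\lambda|$.

\begin{lemma}\label{lem:pole}
Let $f\in A_b$ and $\lambda\in\mathcal X^+$. If no weight in $\supp f$ is greater than $\lambda$, then $\sigma_\lambda(f):=\delta_\lambda f_\lambda$ belongs to $N_\lambda$.
\end{lemma}

\begin{proof}
Only the regularity needs a proof. Decomposing $f$ under the center of $G$, we may assume that $\supp f$ lies in the class of $\lambda$ modulo the root lattice. The function
\[\prod_\mu(\xi_1-\mu)\,f=\prod_\mu(\lambda-\mu)\,f_\lambda,\qquad\mu\in\supp f\smallsetminus\{\lambda\},\]
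is regular. So the order of the pole of $f_\lambda$ along $\alpha=0$, for $\alpha>0$, is at most the number of integers $k\neq0$ with $\lambda-k\alpha\in\supp f$. These are positive by assumption. Applying $s_\alpha$ shows that they are at most $\langle\lambda,\alpha^\vee\rangle$.
\end{proof}

If all weights of $f$ are $\leqslant\lambda$ and all weights of $f'$ are $\leqslant\mu$, then
\begin{equation}\label{eq:mult}
\sigma_{\lambda+\mu}(ff')=\sigma_\lambda(f)\,\sigma_\mu(f').
\end{equation}

\subsection{The tensors $Q_\lambda$}\label{ss:Q}
Let $\Gr$ be the affine Grassmannian of the dual group $G^\vee$, let $\Gr^\lambda$ be its $G^\vee[[t]]$-orbits, of dimension $|\lambda|$, and let $\IC_\lambda$ be their intersection complexes. Twisting by the diagram automorphism $-w_0$, we normalize the Satake equivalence so that $\IC_\lambda$ corresponds to $V_\lambda^*$.

We use the following result of \cite{Gi} and \cite[Sections~2 and~5]{YZ}. There are isomorphisms
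\[H^*_{T^\vee}(\mathrm{pt})\cong S,\qquad IH^*_{T^\vee}(\overline{\Gr}{}^\lambda)\cong V_\lambda^*\otimes S,\]
under which the vectors of weight $-\mu$ have degree $|\lambda|-\langle\mu,2\rho^\vee\rangle$, and the equivariant Chern class $c$ of an ample line bundle acts as $e+h$.

\begin{proposition}\label{prop:Q}
For every $\lambda\in\mathcal X^+$ there is a $G^b$-equivariant map $Q_\lambda\colon G^b\times\mathcal S\to V_\lambda^{\otimes b}$ whose components lie in $A_b$, have degree $(b-2)|\lambda|$, and satisfy $\sigma_\lambda(Q_\lambda)=q_\lambda^{\otimes b}$.
\end{proposition}

Note that the support of any such map consists of weights of $V_\lambda$.

\begin{proof}
Put $d=|\lambda|$, and let $Y\to\overline{\Gr}{}^\lambda$ be a $T^\vee$-equivariant projective resolution. The equivariant decomposition theorem \cite{BL} gives a graded $S[c]$-linear injection $\iota\colon V_\lambda^*\otimes S\to H^*_{T^\vee}(Y)$. Choose a lowest weight vector $\phi_0$ with $\iota(\phi_0)=1$, and put
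\[\tau(\phi_1,\ldots,\phi_b)=\int_Y\iota(\phi_1)\cdots\iota(\phi_b).\]
We regard $\tau$ as an element of $V_\lambda^{\otimes b}\otimes S$, hence as an equivariant map on $G^b\times\mathfrak t$. It has degree $(b-2)d$. Since $c$ can be moved from one factor to another, we have $\xi_1\tau=\cdots=\xi_b\tau$.

The contraction $\tau(\,\cdot\,,\phi_0,\ldots,\phi_0)\in V_\lambda\otimes S$ is nonzero because $\int_Yc^d\neq0$. For degree reasons it is a lowest weight vector of $V_\lambda$. Since $e+h$ is triangular, its eigencomponent of eigenvalue $w_0\lambda$ is nonzero. Hence $\tau_{w_0\lambda}\neq0$.

Write $\tau=\sum p_k\tau_k$, where the $p_k$ form a homogeneous basis of $S$ over $S^W$. The $\tau_k$ are equivariant, have their components in $A_b$, and have degree at most $(b-2)d$. One of them has $w_0\lambda$, and hence $\lambda$, in its support. For this one, Lemma~\ref{lem:pole} gives $\sigma_\lambda(\tau_k)=p\,q_\lambda^{\otimes b}$ with $0\neq p\in S$, and
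\[\deg p=\deg\tau_k+2d-bd\leqslant0.\]
So $p$ is a constant, and we take $Q_\lambda=\tau_k/p$.
\end{proof}

\begin{remark}
Filtering by dominant weights is also the way finite generation is proved for Coulomb branches \cite[Section~6]{BFN1}. Multiplications on $V_\lambda^*\otimes S$ compatible with $e+h$ appear in Hausel's theory of big algebras \cite{Ha}.
\end{remark}

\section{The kernel of the multiplication}\label{s:2}

Let $\lambda_1,\ldots,\lambda_n$ be dominant weights with sum $\lambda$. Multiplying the components of $q_{\lambda_1},\ldots,q_{\lambda_n}$ gives a map
\[V_{\lambda_1}^*\otimes\cdots\otimes V_{\lambda_n}^*\otimes R\longrightarrow E_\lambda,\]
which factors through the Cartan projection. By Proposition~\ref{prop:E} it is surjective, and its kernel $K(\lambda_1,\ldots,\lambda_n)$ is generated by the isotypic components of type $V_\kappa^*$ with $\kappa<\lambda$. The aim of this section is the following result.

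\begin{theorem}\label{teo:kernel}
For $n\geqslant2$,
\[K(\lambda_1,\ldots,\lambda_n)=\sum_{i<j}K(\lambda_i,\lambda_j)\otimes\bigotimes_{k\neq i,j}V_{\lambda_k}^*.\]
\end{theorem}

\begin{remark}
Setting $x=0$, one recovers Kostant's theorem that flag varieties are defined by quadrics. In type $\mathsf A$, the theorem is analogous to the description of lower terms by light ladders \cite{El}.
\end{remark}

\subsection{Preliminary reductions}
It is enough to treat $n=3$. Indeed, let $n\geqslant4$. By induction, the right hand side contains the kernel attached to any proper subsequence of length at least two, tensored with the remaining factors. In particular we may replace the last $n-2$ factors by their Cartan component $V_\nu^*$. The three kernels $K(\lambda_1,\lambda_2)$, $K(\lambda_1,\nu)$, $K(\lambda_2,\nu)$ are then images of kernels attached to proper subsequences, and the case $n=3$ concludes.

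So fix $\lambda,\mu,\nu\in\mathcal X^+$. Let $p_1$ and $p_2$ be the Cartan projections of $V_\lambda^*\otimes V_\mu^*$ and $V_\mu^*\otimes V_\lambda^*$ onto $V_{\lambda+\mu}^*$. They agree up to the flip and a scalar, and their kernels lie in $K(\lambda,\mu)$ and $K(\mu,\lambda)$. It is therefore enough to prove the following.

\begin{proposition}\label{prop:triple}
Let $\kappa<\lambda+\mu+\nu$, and let $\varphi\colon V_\kappa^*\to V_{\lambda+\mu}^*\otimes V_\nu^*\otimes R$ be equivariant and homogeneous. Then
\[\varphi=\varphi_0+(p_1\otimes1)\varphi_1+(p_2\otimes1)\varphi_2,\]
where $\varphi_0$, $\varphi_1$, $\varphi_2$ take values in $K(\lambda+\mu)\otimes V_\nu^*$, in $V_\lambda^*\otimes K(\mu,\nu)$ and in $V_\mu^*\otimes K(\lambda,\nu)$, respectively.
\end{proposition}

We work in the $G^\vee[[t]]$-equivariant derived category of $\Gr$, with its convolution product $*$. By \cite[Section~2]{BF}, the Satake equivalence $V\mapsto\IC_V$ extends to a monoidal functor on the graded equivariant $R$-modules $V\otimes R$, which induces isomorphisms
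\begin{equation}\label{eq:BF}
\Hom_G(V,V'\otimes R^m)\cong\Hom(\IC_V,\IC_{V'}[m]).
\end{equation}
Here $R^m$ is the part of degree $m$. We use \eqref{eq:BF} as an identification. A \emph{semisimple complex} is a finite sum of shifts of the $\IC_\eta$.

\subsection{Two lemmas}
Let $j_\eta$ be the inclusion of $\Gr^\eta$ in $\Gr$.

\begin{lemma}\label{lem:parity}
Let $\psi\colon\mathcal A\to\mathcal B$ be a morphism of semisimple complexes, with $\mathcal B$ supported on $\overline{\Gr}{}^\eta$. If the composition of $\psi$ with $\mathcal B\to j_{\eta*}j_\eta^*\mathcal B$ is zero, then $\psi$ factors through a sum of shifts of complexes $\IC_\kappa$ with $\kappa<\eta$.
\end{lemma}

\begin{proof}
Let $i\colon Z\to\Gr$ be a closed finite union of orbits. We show by induction on $Z$ that if $\psi$ comes from a morphism $i^*\mathcal A\to i^!\mathcal B$, then it factors through a semisimple complex supported on $Z$. The lemma is the case $Z=\overline{\Gr}{}^\eta\smallsetminus\Gr^\eta$.

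Let $u\colon O\to Z$ be an open orbit. Semisimple complexes on $\Gr$ are parity complexes. Hence $u^*i^!\mathcal B\cong u^*\mathcal C$, where $\mathcal C$ is a sum of shifts of the intersection complex of $\overline O$. Moreover, a morphism on $O$ from a $*$-parity complex to a $!$-parity complex extends to $Z$ \cite[Section~2]{JMW}. So both $u^*i^*\mathcal A\to u^*\mathcal C$ and $u^*\mathcal C\to u^*i^!\mathcal B$ extend. After subtracting the composition of the extensions, we are left with a morphism which vanishes on $O$, and so comes from $Z\smallsetminus O$.
\end{proof}

Let $d(L,L')\in\mathcal X^+$ be the relative position of two points of $\Gr$. Let $X(\lambda_1,\ldots,\lambda_n)$ be the convolution variety of the chains $(L_0,\ldots,L_n)$, where $L_0$ is the base point and $d(L_{k-1},L_k)\leqslant\lambda_k$. Let $\varpi$ be the map which sends a chain to its last point. Put
\[X_0=X(\lambda+\mu,\nu),\qquad X_1=X(\lambda,\mu,\nu),\qquad X_2=X(\mu,\lambda,\nu).\]
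Let $X^\circ\subset X_0$ be the open subset where the first step has position exactly $\lambda+\mu$. A convolution map is an isomorphism over the open orbit of its image, so $X^\circ$ is also an open subset of $X_1$ and of $X_2$. Finally, let $O_1\subset X_1$ and $O_2\subset X_2$ be the open subsets where $d(L_1,L_3)$ equals $\mu+\nu$ and $\lambda+\nu$, respectively.

\begin{lemma}\label{lem:geodesic}
The map $\varpi$ sends $X^\circ\cap O_1\cap O_2$ into $\Gr^{\lambda+\mu+\nu}$.
\end{lemma}

\begin{proof}
For a chain in this set, the last step has position exactly $\nu$. After a translation by the loop group, the chain is $(t^{-\lambda-\mu},1,gt^\nu)$ with $g\in G^\vee[[t]]$. The additional points given by $X_1$ and $X_2$ are then $t^{-\mu}$ and $t^{-\lambda}$.

Let $\eta\in\mathcal X^+$. We have $d(t^{-\eta},gt^\nu)=\eta+\nu$ if and only if $t^\eta gt^\nu$ has a pole of the largest possible order in every simple $G^\vee$-module. This depends only on $g(0)$. If $g(0)\in B^\vee wB^{\vee-}$, then $t^\eta g(0)t^\nu$ lies in the double coset of $t^{\eta+w\nu}$. So the condition is $\eta+w\nu\in W(\eta+\nu)$. Comparing norms, this is equivalent to $(\eta,\nu-w\nu)=0$. This holds for $\eta=\lambda$ and for $\eta=\mu$, hence for $\eta=\lambda+\mu$.
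\end{proof}

\subsection{Proof of Proposition~\ref{prop:triple}}
Let $m$ be the degree of $\varphi$. Let $X$ be one of $X_0,X_1,X_2$, and put $\mathcal K=\mathcal Hom(\varpi^*\IC_\kappa,\IC_X)$. For a stable open subset $O\subset X$, let $H(O)$ be the equivariant cohomology of $O$ in degree $m$ with coefficients in $\mathcal K$. Then $H(X)=\Hom(\IC_\kappa,\varpi_*\IC_X[m])$, where $\varpi_*\IC_X$ is the corresponding convolution product. In particular $\varphi\in H(X_0)$. The group $H(X^\circ)$ is the same for the three choices of $X$.

We use the weights of mixed Hodge modules \cite{Sa}, computing equivariant cohomology on finite dimensional approximations. Put $\ell=m+|\lambda+\mu+\nu|-|\kappa|$. The complexes $\IC_\kappa$ and $\IC_X$ are pure, so $\mathcal K$ has weights $\geqslant\ell-m$. Hence $H(O)$ has weights $\geqslant\ell$, and the cohomology of degree $m+1$ with supports in a closed stable subset has weights $\geqslant\ell+1$. Call a class in $H(O)$ \emph{low} if it lies in the step $\ell$ of the weight filtration. Every class in $H(X)$ is low. Indeed, $\varpi_*\IC_X$ is pure, the $\IC_\eta$ are pointwise pure \cite{KL}, and the orbits have pure equivariant cohomology.

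We need the following gluing property.
\begin{itemize}
\item[$(*)$] Let $O,O'$ be stable open subsets of $X$. If $\gamma\in H(O)$ is low and vanishes on $O\cap O'$, then some class in $H(X)$ restricts to $\gamma$ on $O$ and to $0$ on $O'$.
\end{itemize}
Indeed, the Mayer--Vietoris sequence and the strictness of morphisms of mixed Hodge structures give a low class on $O\cup O'$ with these restrictions. The obstruction to extending it to $X$ lies in cohomology of degree $m+1$ with supports, so it vanishes.

By Lemma~\ref{lem:geodesic}, $\mathcal K$ is zero on $X^\circ\cap O_1\cap O_2$. Apply $(*)$ in $X_0$, with $O=X^\circ\cap O_1$, $O'=X^\circ\cap O_2$ and $\gamma=\varphi|_O$. This gives
\[\varphi|_{X^\circ}=\gamma_1+\gamma_2,\]
where $\gamma_k\in H(X^\circ)$ is low and vanishes on $X^\circ\cap O_k$. Now apply $(*)$ in $X_k$, for $k=1,2$. We get $\varphi_k\in H(X_k)$ which restricts to $\gamma_k$ on $X^\circ$ and to $0$ on $O_k$.

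Put $\mathcal B=\IC_\mu*\IC_\nu[m]$. The vanishing of $\varphi_1$ on $O_1$ means that the composition
\[\IC_\kappa\xrightarrow{\ \varphi_1\ }\IC_\lambda*\mathcal B\longrightarrow\IC_\lambda*j_{\mu+\nu\,*}\,j_{\mu+\nu}^*\mathcal B\]
is zero. The object $\IC_\lambda$ has the dual $\IC_{V_\lambda}$. By adjunction, $\varphi_1$ corresponds to a morphism $\IC_{V_\lambda}*\IC_\kappa\to\mathcal B$, and Lemma~\ref{lem:parity} applies to it. So $\varphi_1$ factors through a morphism $1*\psi\colon\IC_\lambda*\mathcal C\to\IC_\lambda*\mathcal B$, where $\mathcal C$ involves only weights smaller than $\mu+\nu$. By \eqref{eq:BF} and monoidality, $\varphi_1$ takes values in $V_\lambda^*\otimes K(\mu,\nu)$. In the same way, $\varphi_2$ takes values in $V_\mu^*\otimes K(\lambda,\nu)$.

The morphism $p_k$ is an isomorphism over $\Gr^{\lambda+\mu}$. After rescaling it, we may assume that it induces there the identification given by $X^\circ\subset X_k$. Then
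\[\varphi_0=\varphi-(p_1*1)\varphi_1-(p_2*1)\varphi_2\]
vanishes on $X^\circ$. This means that its composition with the map to $(j_{\lambda+\mu\,*}j_{\lambda+\mu}^*\IC_{\lambda+\mu})*\IC_\nu[m]$ is zero. The previous argument, with the dual of $\IC_\nu$ on the right, shows that $\varphi_0$ takes values in $K(\lambda+\mu)\otimes V_\nu^*$. This proves Proposition~\ref{prop:triple} and Theorem~\ref{teo:kernel}. \qed

\section{Generators and relations}\label{s:3}

Fix tensors $Q_i=Q_{\omega_i}$ as in Proposition~\ref{prop:Q}. Let $\mathcal P$ be the ring of polynomial functions of $x_1,\ldots,x_b\in\g$ and of tensors $\sQ_i\in V_{\omega_i}^{\otimes b}$, one for each fundamental weight. Let $\pi\colon\mathcal P\to A_b$ be the homomorphism given by the moment maps and the $Q_i$. We write $\mathcal P=\bigoplus_{\lambda\in\mathcal X^+}\mathcal P_\lambda$, giving weight $0$ to $x_a$ and weight $\omega_i$ to $\sQ_i$.

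If $C$ is a covariant with values in a space of linear maps, let $C^{(a)}$ be $C(x_a)$ acting on the $a$-th tensor factor. We regard $\sQ_i\otimes\sQ_j$ as an element of $(V_{\omega_i}\otimes V_{\omega_j})^{\otimes b}$. By Proposition~\ref{prop:E}, for every $p\in S^{\omega_i}$ there is a covariant $C_p\colon\g\to\End(V_{\omega_i})$ with $C_p(x)q_{\omega_i}=p\,q_{\omega_i}$. Equivalently, $C_p(h)v_{\omega_i}=p(h)v_{\omega_i}$ for $h\in\mathfrak t$.

The \emph{leading forms} are the components of the following expressions, for $1\leqslant a\leqslant b$:
\begin{itemize}
\item[(L0)] $p(x_a)-p(x_1)$, for $p$ in a set of generators of $R^G$;
\item[(L1)] $(C_p^{(a)}-C_p^{(1)})\,\sQ_i$, for $p$ in a set of generators of the $S^W$-algebra $S^{\omega_i}$;
\item[(L2)] $C^{(a)}\sQ_i$, for covariants $C\colon\g\to\Hom(V_{\omega_i},V_\kappa)$ with $\kappa<\omega_i$;
\item[(L3)] $C^{(a)}(\sQ_i\otimes\sQ_j)$, for covariants $C\colon\g\to\Hom(V_{\omega_i}\otimes V_{\omega_j},V_\kappa)$ with $\kappa<\omega_i+\omega_j$.
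\end{itemize}
In (L2) and (L3) it is enough to let $C$ run over a finite set of covariants whose transposes generate $K(\omega_i)$ and $K(\omega_i,\omega_j)$. For instance, one can take bases over $R^G$ of the modules of covariants.

\begin{theorem}\label{teo:main}
The homomorphism $\pi$ is surjective. For every leading form $f\in\mathcal P_\eta$ there is $f'\in\bigoplus_{\kappa<\eta}\mathcal P_\kappa$ with $\pi(f)=\pi(f')$. For any choice of these elements, the differences $f-f'$ generate the kernel of $\pi$.
\end{theorem}

\begin{remark}
The first assertion implies that $A_b$ is finitely generated. In type $\mathsf A$ this is due to Braverman, Finkelberg and Nakajima \cite{BFN2}, and we prove it in general because the relations cannot be stated without it. The proof below is effective. Each $Q_i$ solves a finite linear system, and $f'$ is found by solving one more for each dominant $\kappa<\eta$.
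\end{remark}

\begin{proof}
The weights of an element of $\pi(\mathcal P_\lambda)$ are $\leqslant\lambda$. So we may define $\sigma=\sigma_\lambda\circ\pi\colon\mathcal P_\lambda\to N_\lambda$. By \eqref{eq:mult}, these maps form a ring homomorphism $\sigma\colon\mathcal P\to\bigoplus N_\lambda$, which substitutes $q_{\omega_i}^{\otimes b}$ for $\sQ_i$. We first show that $\sigma$ is surjective, and that its kernel is the ideal $\mathcal I$ generated by the leading forms. The leading forms are killed by $\sigma$, by their definition.

Write $\lambda=\omega_{i_1}+\cdots+\omega_{i_n}$, and let $\mathcal F$ be the $b$-th tensor power over $\C$ of $V_{\omega_{i_1}}^*\otimes\cdots\otimes V_{\omega_{i_n}}^*\otimes R$. There is a natural surjection $\mathcal F\to\mathcal P_\lambda$, and its composition with $\sigma$ is
\[\mathcal F\longrightarrow E_\lambda\otimes_\C\cdots\otimes_\C E_\lambda\longrightarrow N_\lambda.\]
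Both arrows are onto, so $\sigma$ is onto. By Theorem~\ref{teo:kernel}, the kernel of the first arrow maps into the ideal generated by (L2) and (L3).

The kernel of the second arrow is spanned by the images of the operators $p^{(a)}-p^{(1)}$, where $p^{(a)}$ is multiplication by $p$ in the $a$-th factor and $p$ runs over a set of generators of $S^\lambda$. Now $S^{\lambda'+\lambda''}$ is generated by $S^{\lambda'}$ and $S^{\lambda''}$. Indeed, denoting by $P_\eta$ the standard parabolic subgroup with Weyl group $W_\eta$, the multiplication $S^{\lambda'}\otimes_{S^W}S^{\lambda''}\to S^{\lambda'+\lambda''}$ is the restriction in $P_{\lambda'}$-equivariant cohomology from $G/P_{\lambda''}$ to the Schubert variety $P_{\lambda'}/P_{\lambda'+\lambda''}$, and this is onto. So we may take $p$ in $S^W$ or in one of the $S^{\omega_{i_k}}$, and the images in question come from (L0) and (L1). Hence $\ker\sigma=\mathcal I$.

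Now let $\Pi\subset\mathcal X^+$ be a finite set which contains every dominant weight smaller than one of its elements. Put $\mathcal P_\Pi=\bigoplus_{\lambda\in\Pi}\mathcal P_\lambda$, and let $\lambda$ be maximal in $\Pi$. We prove two claims by induction on $\Pi$.

First, every $f\in A_b$ with $\supp f\cap\mathcal X^+\subset\Pi$ lies in $\pi(\mathcal P_\Pi)$. By Lemma~\ref{lem:pole} and the surjectivity of $\sigma$, there is $F\in\mathcal P_\lambda$ with $\sigma(F)=\sigma_\lambda(f)$. The induction applies to $f-\pi(F)$ and $\Pi\smallsetminus\{\lambda\}$. This proves that $\pi$ is onto. It also gives the elements $f'$, because $\sigma(f)=0$ for a leading form $f$.

Second, every $F\in\mathcal P_\Pi\cap\ker\pi$ lies in the ideal generated by the $f-f'$. Let $F_\lambda$ be its component in $\mathcal P_\lambda$. By the maximality of $\lambda$ we have $\sigma(F_\lambda)=\sigma_\lambda(\pi(F))=0$. So $F_\lambda=\sum g_kf_k$, where the $f_k$ are leading forms and the $g_k$ are homogeneous of complementary weights. The induction applies to $F-\sum g_k(f_k-f_k')$ and $\Pi\smallsetminus\{\lambda\}$.
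\end{proof}

\subsection{The case of $\mathrm{SL}(N)$}
Let $G=\mathrm{SL}(N)$ and $b\geqslant2$. Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $V=\C^N$, and put $\Lambda^k=\bigwedge^kV$. We set $\sQ_0=\sQ_N=1$ and $\omega_0=\omega_N=0$. Let $\iota_j$ be the contraction on the right with the $j$-th vector of the dual basis. Define covariants by
\begin{gather*}
\mathsf d_m\alpha=\sum_j\iota_j\alpha\wedge x^m\epsilon_j,\\
\mathsf e_m(\alpha\otimes\beta)=\sum_j\iota_j\alpha\otimes(\beta\wedge x^m\epsilon_j),\qquad
\mathsf f_m(\alpha\otimes\beta)=\sum_j(\alpha\wedge x^m\epsilon_j)\otimes\iota_j\beta.
\end{gather*}
The $\mathsf f_m$ commute with each other. For $I\subset\{1,\ldots,N\}$, let $h_I=(h_i)_{i\in I}$ and $\chi_I(u)=\prod_{i\in I}(u-h_i)$.

An \emph{$r$-symbol} is a polynomial $P(y^1,\ldots,y^b;I,J)$ in $b$ groups of variables, symmetric in each group. The group $y^1$ has $r-1$ variables and each of the others has $r$. The coefficients of $P$ are polynomial expressions in the power sums of $h_I$, of $h_J$ and of $h$. To $P$ we attach an operator $\widehat P$ on $(\Lambda^{k'}\otimes\Lambda^{l'})^{\otimes b}$, for any $k'$ and $l'$, as follows.
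\begin{itemize}
\item[-] The $m$-th power sums of $h_I$, $h_J$ and $h$ are replaced by $(\mathsf d_m\otimes1)^{(1)}$, $(1\otimes\mathsf d_m)^{(1)}$ and $\mathrm{tr}\,x_1^m$. These act first.
\item[-] A monomial $(y^a_1)^{m_1}\cdots(y^a_n)^{m_n}$ in all the $n$ variables of the group $y^a$ is replaced by $\frac1{n!}\,\mathsf f_{m_1}^{(a)}\cdots\mathsf f_{m_n}^{(a)}$.
\end{itemize}

Fix $1\leqslant k\leqslant l\leqslant N-1$ and $m\geqslant0$. For $1\leqslant r\leqslant\min(k,N-l)$, put
\[\nu_r=\omega_{k-r}+\omega_{l+r},\qquad I_r=\{1,\ldots,k-r\},\qquad J_r=\{1,\ldots,l+r\},\qquad D=J_r\smallsetminus I_r.\]
For $Z\subset D$ of cardinality $z$, put
\[w(Z)=(-1)^{(k+l-1)z+b\binom z2}\prod_{i\in Z,\ j\in D\smallsetminus Z}(h_i-h_j)^{b-2}.\]
We look for symbols $P_1,P_2,\ldots$, where $P_r$ is an $r$-symbol, such that
\begin{multline}\label{eq:rec}
\sum_{Z\subset Y_1\cap\cdots\cap Y_b}w(Z)\,P_{r-|Z|}\big(h_{Y_1\smallsetminus Z},\ldots,h_{Y_b\smallsetminus Z};\,I_r\cup Z,\,J_r\smallsetminus Z\big)\\
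=\begin{cases}w(Y_2)\,h_i^m&\text{if }Y_2=\cdots=Y_b=Y_1\cup\{i\},\\0&\text{otherwise,}\end{cases}
\end{multline}
for all $Y_1,\ldots,Y_b\subset D$ with $|Y_1|=r-1$ and $|Y_2|=\cdots=|Y_b|=r$. Given $P_1,\ldots,P_{r-1}$, this prescribes the value $c(Y)$ of the term with $Z=\varnothing$. Lagrange interpolation then gives the candidate
\begin{equation}\label{eq:lagr}
P_r=\sum_Yc(Y)\prod_{a=1}^b\ \prod_{j\in D\smallsetminus Y_a}\frac{\prod_{y\in y^a}(y-h_j)}{\prod_{i\in Y_a}(h_i-h_j)}.
\end{equation}

\begin{theorem}\label{teo:typeA}
The coefficients of \eqref{eq:lagr} lie in $S^{\nu_r}$. Expressing them through the power sums of $h_{I_r}$, $h_{J_r}$ and $h$ gives symbols which solve \eqref{eq:rec}. For any solution of \eqref{eq:rec}, the ideal of $\mathcal W_b$ is generated by the following equations and their images under the permutations of the $b$ factors:
\begin{align}
\mathrm{tr}\,x_1^m&=\mathrm{tr}\,x_2^m&&(2\leqslant m\leqslant N),\label{eq:A0}\\
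\mathsf d_m^{(1)}\sQ_k&=\mathsf d_m^{(2)}\sQ_k&&(1\leqslant m\leqslant k\leqslant N-1),\label{eq:A1}\\
\mathsf e_m^{(1)}(\sQ_k\otimes\sQ_l)&=\sum_{r=1}^{\min(k,N-l)}\widehat P_r\,(\sQ_{k-r}\otimes\sQ_{l+r})&&(1\leqslant k\leqslant l<N,\ 0\leqslant m<N).\label{eq:A2}
\end{align}
\end{theorem}

\begin{proof}
We first identify the leading forms. The weights $\omega_k$ are minuscule. So (L2) is empty, and (L0) and (L1) have no lower terms; they are \eqref{eq:A0} and \eqref{eq:A1}.

By the first fundamental theorem for matrices \cite{Pr}, the covariants with values in $\End(V^{\otimes n})$ are spanned over $R^G$ by the products of a permutation and an operator $x^{m_1}\otimes\cdots\otimes x^{m_n}$. Hence the covariants with values in $\End\bigwedge^n(V\otimes\C^2)$ are spanned over $R^G$ by the image of $U(\mathfrak{gl}_2[t])$, where $t$ acts as $x$. Up to signs, the generators of $\mathfrak{gl}_2[t]$ act as the $\mathsf e_m$, the $\mathsf f_m$, and the $\mathsf d_m$ on either factor. By the Poincar\'e--Birkhoff--Witt theorem we get:
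\begin{itemize}
\item[$(**)$] every covariant from $\Lambda^k\otimes\Lambda^l$ to $\Lambda^{k-r}\otimes\Lambda^{l+r}$, $r\in\mathbb Z$, is an $R^G$-combination of monomials $\mathsf f\cdots\mathsf f\,\mathsf d\cdots\mathsf d\,\mathsf e\cdots\mathsf e$.
\end{itemize}
The dominant weights smaller than $\omega_k+\omega_l$ are the $\nu_r$, and for $r\geqslant1$ each monomial in $(**)$ ends with some $\mathsf e_m$. By the Cayley--Hamilton theorem we may assume $m<N$. So the left hand sides of \eqref{eq:A2} can be taken as the forms (L3). By Theorem~\ref{teo:main}, it remains to show that \eqref{eq:rec} is solvable as stated and that it implies \eqref{eq:A2} on $\mathcal W_b$.

Take $e$ with all its entries above the diagonal equal to $1$ or $0$. For $|I|=k$, let $q_I$ and $\delta_I$ be the $W$-translates of $q_{\omega_k}$ and $\delta_{\omega_k}$ of weight $\sum_{i\in I}h_i$. Thus $\delta_I=\prod_{i\in I,j\notin I}(h_i-h_j)$, and $g^{-1}q_I$ is the eigenvector of $e+h$ whose coefficient along $\epsilon_1\wedge\cdots\wedge\epsilon_k$ is $1$. The $j$-th coordinate of $g^{-1}q_{\{i\}}$ is $\prod_{s<j}(h_i-h_s)$. The Vandermonde determinant then gives, for $i\notin I$,
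\[q_{I\cup i}=\frac{q_I\wedge q_{\{i\}}}{\chi_I(h_i)},\qquad\delta_{I\cup i}=(-1)^{|I|}\,\delta_I\,\frac{\prod_{j\neq i}(h_i-h_j)}{\chi_I(h_i)^2}.\]
Since $\omega_k$ is minuscule, $Q_k=\sum_{|I|=k}q_I^{\otimes b}/\delta_I$. In particular $Q_k$ is invariant under the permutations of the factors. Moreover,
\[Q_{k'}\otimes Q_{l'}=\sum_{|I|=k',\,|J|=l'}\Theta(I,J),\qquad\Theta(I,J)=\frac{(q_I\otimes q_J)^{\otimes b}}{\delta_I\delta_J}.\]

In the eigenbasis of $x$ we have $\mathsf f_m=\sum h_i^mF_i$ and $\mathsf e_m=\sum h_i^mE_i$. Here $F_i$ moves $q_{\{i\}}$ from the second exterior factor to the first, and $E_i$ moves it back. For $i\in J\smallsetminus I$, the formulas above give
\[\Theta(I\cup i,J\smallsetminus i)=(-1)^{|I|+|J|-1}\Big(\frac{\chi_{J\smallsetminus i}(h_i)}{\chi_I(h_i)}\Big)^{b-2}F_i^{\otimes b}\,\Theta(I,J).\]
Put $F_Z=\prod_{i\in Z}F_i$ and $\Theta_r=\Theta(I_r,J_r)$. By induction on $|Z|$ we obtain
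\[\Theta(I_r\cup Z,J_r\smallsetminus Z)=w(Z)\,F_Z^{\otimes b}\,\Theta_r\qquad(Z\subset D).\]
These are exactly the terms $\Theta(I,J)$ of weight $\nu_r$ with $|I|+|J|=k+l$. On the other hand, for a symbol $P$,
\[\widehat P\,\Theta(I,J)=\sum_{Y_a\subset J\smallsetminus I}P(h_{Y_1},\ldots,h_{Y_b};I,J)\,(F_{Y_1}\otimes\cdots\otimes F_{Y_b})\,\Theta(I,J).\]
Therefore the two sides of \eqref{eq:rec} are the coefficients of $(F_{Y_1}\otimes\cdots\otimes F_{Y_b})\Theta_r$ in the components of weight $\nu_r$ of the right and the left hand side of \eqref{eq:A2}. Neither side of \eqref{eq:A2} has a component of weight $\omega_k+\omega_l$, and supports are $W$-stable. So \eqref{eq:A2} holds on $\mathcal W_b$ if and only if \eqref{eq:rec} holds for all $r$.

Finally, suppose that $P_1,\ldots,P_{r-1}$ have been found, and put
\[\Delta=\mathsf e_m^{(1)}(Q_k\otimes Q_l)-\sum_{s<r}\widehat P_s(Q_{k-s}\otimes Q_{l+s}).\]
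All weights of $\Delta$ are $\leqslant\nu_r$, and its component of weight $\nu_r$ is $\sum c(Y)(F_{Y_1}\otimes\cdots\otimes F_{Y_b})\Theta_r$. By Lemma~\ref{lem:pole}, Proposition~\ref{prop:E} and complete reducibility, this component is obtained from $\Theta_r$ by applying a sum of tensor products of covariants. The $\mathsf e_m$ kill $\Theta_r$ in each factor, and the $\mathsf d_m$ act on it by power sums. So $(**)$ shows that $c(Y)$ is the value at $(h_{Y_1},\ldots,h_{Y_b})$ of a polynomial with coefficients in $S^{\nu_r}$, symmetric in each group.

Without changing these values, we may reduce this polynomial to one of degree at most $|D|-|Y_a|$ in each variable of the group $y^a$, still with coefficients in $S^{\nu_r}$. Indeed, the Schur polynomials satisfying these bounds form a basis of the equivariant cohomology of the Grassmannian. The reduced polynomial is determined by its values, so it equals \eqref{eq:lagr}.
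\end{proof}

\subsection{Examples}
Put $\phi(u)=\chi_J(u)/\chi_I(u)$, and let $[u^{-1}]$ denote the coefficient of $u^{-1}$ in the expansion at infinity. Taking residues in \eqref{eq:rec} shows that one can choose
\[P_1=(-1)^{k+l-1}\,[u^{-1}]\,\frac{u^m\phi(u)^{b-2}}{(u-y^2)\cdots(u-y^b)},\]
and, when $b=3$,
\[P_2=-[u^{-1}]\,\frac{u^m\phi(u)^2}{\prod_{a=1}^3\prod_{y\in y^a}(u-y)}.\]
For $N\leqslant5$ and $b=3$ no further symbol is needed. For $b=3$, $k=1$, $l=N-1$ and $m=0$, equation \eqref{eq:A2} is the relation of \cite{MTYY} which expresses the contraction of $\sQ_1$ with $\sQ_{N-1}$ through two of the moment maps.

For $N=b=3$ all the generators have degree $2$. In degree $4$, the equations \eqref{eq:A0}, \eqref{eq:A1} and \eqref{eq:A2} give $2$, $108$ and $162+162+217$ independent relations. The total is $651$, the number of quadrics defining the minimal nilpotent orbit closure of $\mathsf E_6$, in agreement with \cite{GNT}.

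\end{document}
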